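\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of efficiency for weighted\\ $k$-nearest neighbour entropy estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The entropy of a density on $\R^d$ can be estimated by a weighted average of Kozachenko--Leonenko estimators. \citet{BSY} showed that this procedure is efficient, uniformly over classes of smooth densities whose support may be unbounded. We give a short, self-contained proof of their theorem, under weaker conditions on the number $k$ of neighbours. The idea is to compare the logarithm of a nearest neighbour distance with the number of observations in a ball of fixed probability. An exact covariance formula shows that their correlation tends to $-1$. The counts sum to a negligible $U$-statistic, and an elementary inequality for sums of local statistics controls what remains. The joint distribution of two nearest neighbour distances is never needed.
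\end{abstract}

\section{Introduction}

Let $X_1,\ldots,X_n$ be independent random vectors in $\R^d$ with density $f$, and put $\X:=\{x:f(x)>0\}$. We are concerned with estimating the entropy
\[
H(f):=-\int_\X f(x)\log f(x)\,dx,
\]
a problem that arises, for example, in testing goodness of fit \citep{Vasicek}. A natural benchmark is the oracle estimator $H_n^*:=-n^{-1}\sum_{i=1}^n\log f(X_i)$, whose mean squared error is $V(f)/n$, where $V(f):=\Var\log f(X_1)$.

The method of \citet{KL} replaces the unknown values $f(X_i)$ with nearest neighbour estimates. Let $\rho_{(j),i}$ be the $j$th smallest of the distances $\|X_l-X_i\|$, $l\neq i$, let $V_d$ be the volume of the unit ball and let $\Psi$ be the digamma function. Given weights $w_1,\ldots,w_k$ that sum to one, set
\[
\hat H_n^w:=\frac1n\sum_{i=1}^n\sum_{j=1}^k w_j\log\xi_{(j),i},\qquad \xi_{(j),i}:=e^{-\Psi(j)}V_d(n-1)\rho_{(j),i}^d.
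\]
The main theorem of \citet{BSY} states that, for suitable weights and diverging $k$, the difference $\hat H_n^w-H_n^*$ is $o(n^{-1/2})$ in $L^2$. They also prove that the resulting risk is optimal in a local asymptotic minimax sense.

Most of the effort in their proof goes into the variance. They approximate the joint law of the nearest neighbour distances of two observations, whose neighbourhoods may overlap, until two contributions of order $1/n$ are seen to cancel. This involves a multivariate Berry--Esseen theorem, the inequalities of Pinsker and Slepian, estimates for volumes of intersecting balls and eighteen remainder terms.

Here we obtain the cancellation from a calculation about a single observation. If $N_{j,i}$ counts the other observations in the ball about $X_i$ of probability $j/(n-1)$, then, outside the tails of $f$,
\begin{equation}
\label{Eq:Idea}
\log\bigl(\xi_{(j),i}f(X_i)\bigr)=\text{conditional bias}-\Bigl(\frac{N_{j,i}}{j}-1\Bigr)+\text{remainder}.
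\end{equation}
The middle terms average to a $U$-statistic of order two, which is easily seen to be negligible. Each remainder has variance $o(1/k)$ and is appreciably correlated with only $O(k)$ others, so a crude bound shows that their average has variance $o(1/n)$. Each $j$ is handled separately, and the weights matter only for the bias.

We know of no other proof of the theorem, but there is a substantial related literature. Efficient estimators for densities bounded away from zero on a compact support were constructed by \citet{Laurent}, and estimators based on univariate spacings were analysed by \citet{Hall} and \citet{vanEs}. For $k=1$, \citet{DF} build on \citet{BB} to prove a central limit theorem with variance larger than $V(f)$; they also expand the bias in powers of $n^{-2/d}$. The closest later work is \citet{BS}, which treats general two-sample functionals, with other weights and polynomially growing $k$, again through expansions of the bias and variance. Stabilisation methods have been used to bound the distance from normality of $\hat H_n^w$, standardised by its own variance \citep{SBP,CS}.

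Several of our ingredients are borrowed. From \citet{BSY} we take the construction of the weights, the moment bound in Lemma~\ref{Lemma:Moment}, the restriction to a region where $f$ is not too small, and the treatment of the bias by expanding the radius of a ball in terms of its probability. The relation~\eqref{Eq:Idea} is a form of the quantile representation of \citet{Bahadur}, and the link between nearest neighbour distances and ball counts was exploited for density estimation by \citet{MY}. We also use the $U$-statistic variance calculation of \citet{Hoeffding} and a special case of the tensorisation of maximal correlation \citep{Witsenhausen}. All of these are proved below in the form required. We assume only textbook facts, such as Chernoff's bounds and the moments of the beta distribution.

Section~\ref{Sec:Main} states the theorem, Section~\ref{Sec:BV} reduces it to three lemmas, and Section~\ref{Sec:Proofs} contains the proofs.

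Our notation is as follows. The closed ball with centre $x$ and radius $r$ is $B_x(r)$, the array of $q$th partial derivatives of $f$ is $f^{(q)}$, and $\|\cdot\|$ is the Euclidean norm of a vector or array. For a random variable $Z$, we put $\|Z\|_q:=(\E|Z|^q)^{1/q}$. The $\mathrm{Beta}(a,b)$ density is $\mathrm{B}_{a,b}(\cdot)$, and $a\lesssim b$ means $a=O(b)$.

\section{Main result}
\label{Sec:Main}

We work with the densities and weights of \citet{BSY}. Let $\theta=(\alpha,\beta,\nu,\gamma,a)$, where $\alpha,\beta,\nu,\gamma>0$, and where $a:(0,\infty)\to[1,\infty)$ is decreasing and satisfies $\delta^\epsilon a(\delta)\to0$ as $\delta\searrow0$ for each $\epsilon>0$. Put $m:=\lceil\beta\rceil-1$. For an $m$ times differentiable density $f$ and $x\in\X$, put $r_a(x):=\{8d^{1/2}a(f(x))\}^{-1/(\beta\wedge1)}$ and
\[
M_{f,a,\beta}(x):=\max\biggl\{\max_{1\leq q\leq m}\frac{\|f^{(q)}(x)\|}{f(x)}\,,\ \sup_{0<\|y-x\|\leq r_a(x)}\frac{\|f^{(m)}(y)-f^{(m)}(x)\|}{f(x)\|y-x\|^{\beta-m}}\biggr\}.
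\]
The class $\mathcal{F}_{d,\theta}$ consists of those $f$ for which
\[
\int_{\R^d}\|x\|^\alpha f(x)\,dx\leq\nu,\qquad \sup_x f(x)\leq\gamma,\qquad \sup_{x:f(x)\geq\delta}M_{f,a,\beta}(x)\leq a(\delta)\ \text{ for all }\delta>0.
\]
Next, put $L:=\lfloor d/4\rfloor$ and $J_k:=\{\lfloor tk/d\rfloor:t=1,\ldots,d\}$. Let $\mathcal{W}^{(k)}$ be the set of $w\in\R^k$ that vanish outside $J_k$ and satisfy
\begin{equation}
\label{Eq:Weights}
\sum_{j=1}^k w_j=1,\qquad \sum_{j=1}^k w_j\frac{\Gamma(j+2\ell/d)}{\Gamma(j)}=0\quad\text{for }\ell=1,\ldots,L.
\end{equation}

\begin{thm}
\label{Thm:Main}
Fix $d\in\mathbb{N}$ and $\theta$ with $\alpha>d$ and $\beta>d/2$.
\begin{enumerate}
\item[(i)] There are $k_d\in\mathbb{N}$, depending only on $d$, and vectors $w^{(k)}\in\mathcal{W}^{(k)}$, $k\geq k_d$, such that $\sup_{k\geq k_d}\|w^{(k)}\|<\infty$.
\item[(ii)] Let $w=w^{(k)}$ be any such vectors. Let $k_0^*\leq k_1^*$ be deterministic sequences of positive integers with $k_0^*/\log n\to\infty$, $k_1^*=O(n^{\tau_1})$ and $k_1^*=o(n^{\tau_2})$, where
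\[
\tau_1<\frac{\alpha-d}{2\alpha},\qquad \tau_2:=\min\Bigl(1-\frac{d}{4(L+1)}\,,\,1-\frac{d}{2\beta}\Bigr).
\]
Then, as $n\to\infty$,
\begin{gather}
\label{Eq:Eff}
\sup_{k_0^*\leq k\leq k_1^*}\ \sup_{f\in\mathcal{F}_{d,\theta}} n\E_f\bigl\{(\hat H_n^w-H_n^*)^2\bigr\}\to0,\\
\label{Eq:Risk}
\sup_{k_0^*\leq k\leq k_1^*}\ \sup_{f\in\mathcal{F}_{d,\theta}}\bigl|n\E_f\bigl\{(\hat H_n^w-H(f))^2\bigr\}-V(f)\bigr|\to0.
\end{gather}
\end{enumerate}
\end{thm}

This contains Theorem~1 of \citet{BSY}, which reaches the same conclusions under the additional assumptions that $k_0^*/\log^5n\to\infty$ and
\[
\tau_1<\min\Bigl(\frac{2\alpha}{5\alpha+3d}\,,\,\frac{4(\beta\wedge1)}{4(\beta\wedge1)+3d}\Bigr).
\]
For instance, when $d\leq2$ and $\alpha,\beta$ are large, $k$ may now grow almost as fast as $n^{1/2}$, rather than $n^{2/5}$.

\section{Bias and variance of a truncated estimator}
\label{Sec:BV}

From now on, the hypotheses of Theorem~\ref{Thm:Main}(ii) are in force and $n$ is large. All bounds written with $O$, $o$ or $\lesssim$ are uniform in $f\in\mathcal{F}_{d,\theta}$, in $k\in\{k_0^*,\ldots,k_1^*\}$, in $j\in J_k$, and in any other variables over the ranges indicated. Note that $\sum_j|w_j|\lesssim1$, and that $k\lesssim j\leq k$ for $j\in J_k$.

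\subsection{Truncation}

Define
\[
h_x(r):=\int_{B_x(r)}f,\qquad h_x^{-1}(s):=\inf\{r>0:h_x(r)\geq s\},\qquad A_x(s):=B_x\bigl(h_x^{-1}(s)\bigr),
\]
so that $A_x(s)$ is a ball about $x$ of probability $s\in(0,1)$. For $x\in\X$, let
\[
g_x(s):=\log\bigl\{V_df(x)h_x^{-1}(s)^d\bigr\},\qquad \kappa(x):=V_df(x)r_a(x)^d.
\]
Roughly speaking, $f$ is almost constant on $A_x(s)$, and $g_x(s)\approx\log s$, when $s$ is much smaller than $\kappa(x)$. We therefore set
\[
p:=\frac{2k}{n-1},\qquad \X_n:=\{x\in\X:\kappa(x)\geq p\log n\}.
\]

Since $h_x$ is a continuous distribution function, the $n-1$ variables $h_{X_i}(\|X_l-X_i\|)$, $l\neq i$, are independent and uniform on $[0,1]$, given $X_i$. The $j$th smallest of them is $U_{j,i}:=h_{X_i}(\rho_{(j),i})$, which is thus independent of $X_i$ and has the $\mathrm{Beta}(j,n-j)$ distribution. Put $s_j:=j/(n-1)$, and let $\bar U_{j,i}$ be the point of $[s_j/2,2s_j]\subseteq(0,p]$ closest to $U_{j,i}$. As $\PP(U_{j,i}\leq u)=\PP\{\mathrm{Bin}(n-1,u)\geq j\}$ and $j/\log n\to\infty$, Chernoff's bounds give
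\begin{equation}
\label{Eq:Chernoff}
\PP(\bar U_{j,i}\neq U_{j,i})\leq 2e^{-j/6}=O(n^{-C})\quad\text{for every fixed }C>0.
\end{equation}
Now $\hat H_n^w-H_n^*=\sum_jw_j\,n^{-1}\sum_i\log(\xi_{(j),i}f(X_i))$, and our truncated version of the summand is
\[
Y_{j,i}:=\bigl\{g_{X_i}(\bar U_{j,i})+\log(n-1)-\Psi(j)\bigr\}\one_{\{X_i\in\X_n\}}.
\]

\begin{lemma}
\label{Lemma:Trunc}
We have $\bigl\|n^{-1}\sum_{i=1}^n\{\log(\xi_{(j),i}f(X_i))-Y_{j,i}\}\bigr\|_2=o(n^{-1/2})$.
\end{lemma}

No cancellation is needed here, because the proportion of observations affected by the truncation is smaller than $n^{-1/2}$ by a power of $n$. After this step, the tails of $f$ play no part in the variance.

\subsection{Bias}

Let $b_j(x):=\E(Y_{j,1}\mid X_1=x)$ and $b(x):=\sum_jw_jb_j(x)$. The function $g_x(s)-\log s$ has an expansion in powers of $s^{2/d}$, and the constraints~\eqref{Eq:Weights} remove its first $L$ terms from $b(x)$. This leads to the following bound.

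\begin{lemma}
\label{Lemma:Bias}
We have $\bigl\|n^{-1}\sum_{i=1}^nb(X_i)\bigr\|_2=o(n^{-1/2})$.
\end{lemma}

\subsection{Variance}

The heart of the matter is the next lemma.

\begin{lemma}
\label{Lemma:Var}
We have $\bigl\|n^{-1}\sum_{i=1}^n\{Y_{j,i}-b_j(X_i)\}\bigr\|_2=o(n^{-1/2})$.
\end{lemma}

The dependence between summands is controlled by a general inequality. It says that centred statistics, each determined by a ball of probability $p$, have an average whose variance is at most about $p$ times their individual variance.

\begin{prop}
\label{Prop:Local}
Let $X_1,\ldots,X_n$ be independent and identically distributed in $\R^d$, let $p\in(0,1/2]$ and let $S\subseteq\R^d$ be a Borel set. For $x\in S$, let $A_x$ be a closed ball centred at $x$, with radius measurable in $x$, such that
\[
\PP(X_1\in A_x)=p,\qquad \PP(X_1\in S,\ A_{X_1}\cap A_x\neq\emptyset)\leq Kp.
\]
Let $R_i:=\psi\bigl(X_i,\{X_l:l\neq i\}\cap A_{X_i}\bigr)\one_{\{X_i\in S\}}$, where $\psi$ is measurable and $|\psi|\leq D$. If $\E(R_1\mid X_1)=0$ and $\E(R_1^2\mid X_1)\leq\sigma^2$, then
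\[
\biggl\|\frac1n\sum_{i=1}^nR_i\biggr\|_2^2\leq\Bigl\{\frac1n+(2K+8)p\Bigr\}\sigma^2+D^2e^{-K(n-1)p/3}.
\]
\end{prop}

Applied directly to $Y_{j,i}-b_j(X_i)$, for which $\sigma^2$ is of order $1/k$, this gives only $O(1/n)$. Adding the count term in~\eqref{Eq:Idea} reduces $\sigma^2$ to $o(1/k)$, which is exactly the improvement required.

\section{Proofs of main results}
\label{Sec:Proofs}

\subsection{Auxiliary results}

Since $(1-\tau_1)\alpha/(\alpha+d)>1/2$, we can fix $\eta_0<\alpha/(\alpha+d)$ with $(1-\tau_1)\eta_0>1/2$. Put $\eta:=\min\{\eta_0,\beta/d,2(L+1)/d\}$. Either $\eta=\eta_0$ or $\tau_2=1-1/(2\eta)$, so the conditions on $k_1^*$ yield
\begin{equation}
\label{Eq:Exponents}
(p\log n)^{\eta_0}\log n=o(n^{-1/2}),\qquad p^\eta=o(n^{-1/2}).
\end{equation}

\begin{lemma}
\label{Lemma:Moment}
For each fixed $\lambda\in\bigl(0,\frac{\alpha}{\alpha+d}\bigr)$, we have $\E f(X_1)^{-\lambda}\lesssim1$ and $\E\kappa(X_1)^{-\lambda}\lesssim1$. In particular, $q_n:=\PP(X_1\notin\X_n)=o(n^{-1/2}/\log n)$.
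\end{lemma}

\begin{proof}
By H\"older's inequality,
\[
\int_\X f^{1-\lambda}\leq(1+\nu)^{1-\lambda}\biggl\{\int_{\R^d}(1+\|x\|^\alpha)^{-(1-\lambda)/\lambda}\,dx\biggr\}^\lambda,
\]
which is finite because $\alpha(1-\lambda)/\lambda>d$. For each $\epsilon>0$, the function $\delta^\epsilon a(\delta)$ is bounded on $(0,\gamma]$. Hence $\kappa(x)^{-1}\lesssim f(x)^{-1-\epsilon}$ for each fixed $\epsilon>0$, and the second bound follows from the first. Markov's inequality now gives $q_n\lesssim(p\log n)^{\eta_0}$, and we apply~\eqref{Eq:Exponents}.
\end{proof}

The smoothness of $f$ enters through the following lemma.

\begin{lemma}
\label{Lemma:Taylor}
Let $x\in\X$.
\begin{enumerate}
\item[(i)] If $\|y-x\|\leq r_a(x)$, then $|f(y)/f(x)-1|\leq\frac12\{\|y-x\|/r_a(x)\}^{\beta\wedge1}$.
\item[(ii)] There are coefficients $c_\ell(x)=O(1)$ such that, for $0<s\leq\kappa(x)/2$ and $z:=s/\kappa(x)$,
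\[
h_x^{-1}(s)\leq(2z)^{1/d}r_a(x),\qquad g_x(s)=\log s+\sum_{\ell=1}^Lc_\ell(x)z^{2\ell/d}+O(z^\eta).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $M_{f,a,\beta}(x)\leq a(f(x))$, and $a(f(x))r_a(x)^q\leq1/8$ for every real $q\geq\beta\wedge1$. So if $\|y-x\|=tr_a(x)$ with $t\leq1$, Taylor's theorem gives
\begin{equation}
\label{Eq:Taylor}
\biggl|\frac{f(y)}{f(x)}-1-\sum_{q=1}^mP_q(y-x)\biggr|\leq\frac{t^\beta}{8},\qquad |P_q(y-x)|\leq\frac{t^q}{8\,q!},
\end{equation}
where $P_q$ is a homogeneous polynomial of degree $q$. Part (i) follows, as $e/8<1/2$.

For (ii), let $\phi(t)\in[1/2,3/2]$ be the average of $f/f(x)$ over $B_x(tr_a(x))$, so that $h_x(tr_a(x))=\kappa(x)t^d\phi(t)$ for $t\in(0,1]$. Then $t:=h_x^{-1}(s)/r_a(x)$ is at most $1$, and
\[
z=t^d\phi(t),\qquad t^d\leq2z,\qquad g_x(s)=\log s-\log\phi(t).
\]
The odd terms in~\eqref{Eq:Taylor} average to zero, and $d\eta\leq\min(\beta,2L+2)$. Thus $\phi(t)-1$ is a linear combination of $t^2,\ldots,t^{2L}$ with bounded coefficients, up to an error $O(t^{d\eta})$. Expand $\log(1+u)$ and $(1+u)^{2\ell/d}$ to order $L$ on $|u|\leq1/2$, and substitute $u=\phi(t)-1$. For some bounded coefficients $e_\ell$ and $e_{\ell q}$, this gives
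\[
\log\phi(t)=\sum_{\ell=1}^Le_\ell t^{2\ell}+O(t^{d\eta}),\qquad z^{2\ell/d}=t^{2\ell}\phi(t)^{2\ell/d}=t^{2\ell}+\sum_{q=\ell+1}^Le_{\ell q}t^{2q}+O(t^{d\eta}).
\]
The second set of equations, for $\ell=1,\ldots,L$, is triangular with unit diagonal. Solve it for $t^2,\ldots,t^{2L}$, substitute into the first, and use $t^{d\eta}\leq(2z)^\eta$.
\end{proof}

If $x\in\X_n$, then by Lemma~\ref{Lemma:Taylor}, $h_x$ is strictly increasing on $[0,r_a(x)]$ and $h_x(r_a(x))>p$. Consequently,
\begin{equation}
\label{Eq:Inverse}
h_x(r)\leq s\iff r\leq h_x^{-1}(s)\qquad\text{for }x\in\X_n,\ s\in(0,p],\ r\geq0,
\end{equation}
and likewise with equalities. Since $h_x^{-1}(p)/r_a(x)\leq(2/\log n)^{1/d}$, we also have
\begin{equation}
\label{Eq:Flat}
f(y)=\{1+o(1)\}f(x)\ \text{ for }y\in A_x(p),\qquad V_df(x)h_x^{-1}(s)^d=\{1+o(1)\}s\ \text{ for }s\leq p.
\end{equation}
The variance calculation uses three consequences of~\eqref{Eq:Flat}.

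\begin{lemma}
\label{Lemma:Flat}
For $x\in\X_n$, $y\in\R^d$ and $s\in(0,p]$:
\begin{enumerate}
\item[(i)] $g_x$ is continuously differentiable at $s$, and $sg_x'(s)=1+o(1)$;
\item[(ii)] $\PP\bigl(X_1\in\X_n,\ y\in A_{X_1}(s)\bigr)\leq\{1+o(1)\}s$;
\item[(iii)] $\PP\bigl(X_1\in\X_n,\ A_{X_1}(p)\cap A_x(p)\neq\emptyset\bigr)\leq3^dp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{Lemma:Taylor}(i), $f$ is continuous on $\X$. So, near $r=h_x^{-1}(s)$, the function $h_x$ is continuously differentiable, with derivative the integral of $f$ over the sphere of radius $r$ about $x$. By~\eqref{Eq:Flat}, $rh_x'(r)=\{1+o(1)\}dV_df(x)r^d=\{1+o(1)\}\,d\cdot s$. Finally, $g_x'(s)=d/\{rh_x'(r)\}$.

(ii) If $v\in\X_n$ and $y\in A_v(s)$, then~\eqref{Eq:Flat} gives $f(v)=\{1+o(1)\}f(y)$ and $V_d\|v-y\|^d\leq\{1+o(1)\}s/f(y)$. The set of such $v$, if non-empty, therefore has volume at most $\{1+o(1)\}s/f(y)$, and the density on it is at most $\{1+o(1)\}f(y)$.

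(iii) If $v\in\X_n$ and $A_v(p)$ meets $A_x(p)$, then applying~\eqref{Eq:Flat} at a common point gives $f(v)=\{1+o(1)\}f(x)$. Hence $h_v^{-1}(p)=\{1+o(1)\}h_x^{-1}(p)$, and $V_d\|v-x\|^d\leq\{2^d+o(1)\}p/f(x)$. As in (ii), the set of such $v$ has probability at most $\{2^d+o(1)\}p$.
\end{proof}

\subsection{Proofs of Lemmas~\ref{Lemma:Trunc} and~\ref{Lemma:Bias}}

\begin{proof}[Proof of Lemma~\ref{Lemma:Trunc}]
Let $T_i:=\log(\xi_{(j),i}f(X_i))-Y_{j,i}$. If $X_i\in\X_n$ and $\bar U_{j,i}=U_{j,i}$, then $\rho_{(j),i}=h_{X_i}^{-1}(\bar U_{j,i})$ by~\eqref{Eq:Inverse}, so $T_i=0$. Using~\eqref{Eq:Chernoff} and the bound $\|\mathrm{Bin}(n,q_n)\|_4\lesssim1+nq_n$, we obtain
\begin{equation}
\label{Eq:Few}
\biggl\|\frac1n\sum_{i=1}^n\one_{\{T_i\neq0\}}\biggr\|_4\lesssim q_n+\frac1n.
\end{equation}
By~\eqref{Eq:Flat}, and since $\log j-\Psi(j)=O(1)$, we have $|Y_{j,i}|\lesssim1$. Thus $\max_i|T_i|\lesssim\log n+\Lambda$, where $\Lambda$ is the largest absolute value among the variables $\log f(X_i)$ and $\log\|X_i-X_l\|$, $i\neq l$. Lemma~\ref{Lemma:Moment} with $\lambda=1/2$, together with the bounds on $f$ and on its $\alpha$th moment, shows that
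\begin{equation}
\label{Eq:ExpMoments}
\E f(X_1)^{\pm1/2}\lesssim1,\qquad \E\|X_1-X_2\|^{\pm1/2}\lesssim1.
\end{equation}
Hence $\PP(\Lambda>u)\lesssim n^2e^{-u/2}$, and so $\|\max_i|T_i|\|_4\lesssim\log n$. By~\eqref{Eq:Few}, the Cauchy--Schwarz inequality and Lemma~\ref{Lemma:Moment},
\[
\biggl\|\frac1n\sum_{i=1}^nT_i\biggr\|_2\lesssim\Bigl(q_n+\frac1n\Bigr)\log n=o(n^{-1/2}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lemma:Bias}]
Fix $x\in\X_n$, and for $s\in(0,1)$ put $G_x(s):=\log s+\sum_{\ell=1}^Lc_\ell(x)\{s/\kappa(x)\}^{2\ell/d}$. Since $\kappa(x)\geq1/n$, we have $|G_x(s)|\lesssim|\log s|+n$. So $\E G_x(\bar U_{j,1})=\E G_x(U_{j,1})+O(1/n)$, by~\eqref{Eq:Chernoff} and the Cauchy--Schwarz inequality. As $\bar U_{j,1}\leq p$, Lemma~\ref{Lemma:Taylor}(ii) yields
\[
b_j(x)=\E G_x(U_{j,1})+\log(n-1)-\Psi(j)+O\bigl(n^{-1}+\{p/\kappa(x)\}^\eta\bigr).
\]
Now
\[
\E\log U_{j,1}=\Psi(j)-\Psi(n),\qquad \E U_{j,1}^{2\ell/d}=\frac{\Gamma(j+2\ell/d)}{\Gamma(j)}\cdot\frac{\Gamma(n)}{\Gamma(n+2\ell/d)}.
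\]
On summing against the weights, the terms involving $c_\ell(x)$ vanish by~\eqref{Eq:Weights}. Since $\log(n-1)-\Psi(n)=O(1/n)$, we are left with
\[
|b(x)|\lesssim n^{-1}+\{p/\kappa(x)\}^\eta.
\]
Outside $\X_n$ we have $b=0$. Hence $\sup_x|b(x)|=o(1)$, while $\E|b(X_1)|\lesssim n^{-1}+p^\eta=o(n^{-1/2})$ by Lemma~\ref{Lemma:Moment} and~\eqref{Eq:Exponents}. Therefore
\[
\biggl\|\frac1n\sum_{i=1}^nb(X_i)\biggr\|_2^2\leq\{\E b(X_1)\}^2+\frac1n\sup_xb(x)^2=o(1/n).\qedhere
\]
\end{proof}

\subsection{Proofs of Proposition~\ref{Prop:Local} and Lemma~\ref{Lemma:Var}}

\begin{proof}[Proof of Proposition~\ref{Prop:Local}]
The quantity to be bounded is at most $\sigma^2/n+|\E(R_1R_2)|$. Let $I_l$ be the indicator of the event that $X_1,X_l\in S$ and $A_{X_1}\cap A_{X_l}\neq\emptyset$.

\medskip
\emph{Overlapping balls.} Given $X_1$, the sum $M:=\sum_{l=2}^nI_l$ is binomial with mean at most $\mu:=K(n-1)p$, so $\PP(M>2\mu)\leq e^{-\mu/3}$. By exchangeability,
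\[
|\E(R_1R_2I_2)|\leq\E(R_1^2I_2)=\frac{\E(R_1^2M)}{n-1}\leq2Kp\sigma^2+D^2e^{-\mu/3}.
\]

\emph{Disjoint balls.} It remains to show that $|\E(R_1R_2\mid X_1=x,X_2=y)|\leq8p\sigma^2$ when $x,y\in S$ and $A_x\cap A_y=\emptyset$. Under this conditioning, $R_1$ and $R_2$ are equal to
\[
F:=\psi\bigl(x,\{X_3,\ldots,X_n\}\cap A_x\bigr),\qquad F':=\psi\bigl(y,\{X_3,\ldots,X_n\}\cap A_y\bigr).
\]
The law of $F$ is that of $R_1$ given $X_1=x$ and $X_2\notin A_x$. Since $\E(R_1\mid X_1)=0$, it follows that
\[
\E F^2\leq\frac{\sigma^2}{1-p}\leq2\sigma^2,\qquad |\E F|=\frac{|\E(R_1\one_{\{X_2\in A_x\}}\mid X_1=x)|}{1-p}\leq2\sigma p^{1/2},
\]
and the same bounds hold for $F'$.

For $l\geq3$, let $\chi_l:=(\one_{\{X_l\in A_x\}}-p)/\{p(1-p)\}^{1/2}$, and define $\chi_l'$ in the same way from $A_y$. Given all of these variables, $F$ and $F'$ are independent, and their conditional means are functions of $(\chi_l)$ and of $(\chi_l')$ respectively. Expand these functions in the orthonormal bases $\chi_Q:=\prod_{l\in Q}\chi_l$ and $\chi_Q':=\prod_{l\in Q}\chi_l'$, $Q\subseteq\{3,\ldots,n\}$, with coefficients $u_Q$ and $u_Q'$. We have $\E(\chi_Q\chi_{Q'}')=0$ unless $Q=Q'$, and $\E(\chi_l\chi_l')=-p/(1-p)$. Therefore
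\[
|\E(FF')|=\biggl|\sum_Qu_Qu_Q'\Bigl(\frac{-p}{1-p}\Bigr)^{|Q|}\biggr|\leq|\E F\,\E F'|+\frac{p}{1-p}\|F\|_2\|F'\|_2\leq8p\sigma^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lemma:Var}]
Fix $j\in J_k$ and write $s:=s_j$. Let $N_{j,i}:=\sum_{l\neq i}\one_{\{X_l\in A_{X_i}(s)\}}$, and put
\[
Z_i:=\Bigl(\frac{N_{j,i}}{j}-1\Bigr)\one_{\{X_i\in\X_n\}},\qquad R_i:=Y_{j,i}-b_j(X_i)+Z_i.
\]
Both have conditional mean zero given $X_i$. It suffices to show that the averages of the $Z_i$ and of the $R_i$ are each $o(n^{-1/2})$ in $L^2$.

\medskip
\emph{To bound the average of the $Z_i$.} We have $Z_i=(n-1)^{-1}\sum_{l\neq i}\zeta(X_i,X_l)$, where
\[
\zeta(x,y):=\bigl(s^{-1}\one_{\{y\in A_x(s)\}}-1\bigr)\one_{\{x\in\X_n\}}.
\]
Here $\E\zeta(x,X_2)=0$ for all $x$, and $\E\zeta(X_1,X_2)^2\leq1/s$. Thus $\E\{\zeta(X_i,X_l)\zeta(X_{i'},X_{l'})\}$ vanishes unless $l=l'$ or $(i,l)=(l',i')$. With $\bar\zeta(y):=\E\zeta(X_1,y)$, we deduce that
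\[
\biggl\|\frac1n\sum_{i=1}^nZ_i\biggr\|_2^2\leq\frac{\E\bar\zeta(X_2)^2}{n}+\frac{2}{nj}.
\]
By Lemma~\ref{Lemma:Flat}(ii) and $q_n\to0$, we have $-1\leq\bar\zeta\leq\epsilon_n$ for some $\epsilon_n\to0$. Since $\E\bar\zeta(X_2)=0$, taking expectations in $(\epsilon_n-\bar\zeta)(1+\bar\zeta)\geq0$ gives $\E\bar\zeta(X_2)^2\leq\epsilon_n$. The right-hand side above is therefore $o(1/n)$.

\medskip
\emph{To bound the variance of $R_1$.} Condition on $X_1=x\in\X_n$ throughout this step, and drop the subscripts from $U_{j,1}$, $\bar U_{j,1}$ and $N_{j,1}$. Then $U$ is the $j$th smallest of the independent uniform variables $W_l:=h_x(\|X_l-x\|)$, $l\geq2$, and by~\eqref{Eq:Inverse}, $N=\sum_{l\geq2}\one_{\{W_l\leq s\}}$. By Lemma~\ref{Lemma:Flat}(i), $g_x(\bar U)$ is a function of $\log U$ with Lipschitz constant at most $1+o(1)$. As $\Var\log U=\Psi'(j)-\Psi'(n)\leq1/(j-1)$, we have
\begin{equation}
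\label{Eq:TwoVars}
\Var g_x(\bar U)\leq\frac{1+o(1)}{j},\qquad \Var(N/j)\leq\frac1j.
\end{equation}
To find the covariance, observe that
\[
\PP(U\leq u\mid W_l)=\PP\{\mathrm{Bin}(n-2,u)\geq j\}+\one_{\{W_l\leq u\}}\frac{\mathrm{B}_{j,n-j}(u)}{n-1}.
\]
Taking the covariance with $\one_{\{W_l\leq s\}}$ and summing over $l$ gives the exact formula
\[
\Cov(\one_{\{U\leq u\}},N)=(u\wedge s-us)\,\mathrm{B}_{j,n-j}(u).
\]
Now $g_x(\bar U)=g_x(2s)-\int_{s/2}^{2s}g_x'(u)\one_{\{U\leq u\}}\,du$. So, by Lemma~\ref{Lemma:Flat}(i) again,
\begin{equation}
\label{Eq:Cov}
\Cov\bigl(g_x(\bar U),N\bigr)=-\{1+o(1)\}\int_{s/2}^{2s}\Bigl\{\min\Bigl(1,\frac su\Bigr)-s\Bigr\}\mathrm{B}_{j,n-j}(u)\,du=-1+o(1).
\end{equation}
The last equality holds because $s\to0$, while $U/s$ has mean $1-1/n$ and variance at most $1/j$. From~\eqref{Eq:TwoVars} and~\eqref{Eq:Cov},
\[
\E(R_1^2\mid X_1=x)=\Var\Bigl(g_x(\bar U)+\frac Nj\Bigr)\leq\frac{1+1-2+o(1)}{j}=o(1/k).
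\]

\emph{To bound the average of the $R_i$.} Since $2s\leq p$, it follows from~\eqref{Eq:Inverse} that, when $X_i\in\X_n$, both $\bar U_{j,i}$ and $N_{j,i}$ are determined by $X_i$ and the other observations in $A_{X_i}(p)$. (If there are fewer than $j$ of these, then $\bar U_{j,i}=2s$.) By Lemma~\ref{Lemma:Flat}(iii) and the previous step, Proposition~\ref{Prop:Local} applies with $S=\X_n$, $A_x=A_x(p)$, $K=3^d$, $D=O(n)$ and $\sigma^2=o(1/k)$. As $k/\log n\to\infty$, it gives
\[
\biggl\|\frac1n\sum_{i=1}^nR_i\biggr\|_2^2\lesssim\frac kn\,\sigma^2+n^2e^{-2k}=o(1/n).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Main}}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
(i) Let $j_t:=\lfloor tk/d\rfloor$ for $t=1,\ldots,L+1$, noting that $L+1\leq d$. Consider the square matrix $\Sigma_k$ with entries
\[
k^{-2\ell/d}\,\frac{\Gamma(j_t+2\ell/d)}{\Gamma(j_t)},\qquad \ell=0,\ldots,L,\quad t=1,\ldots,L+1.
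\]
As $k\to\infty$, it converges to the Vandermonde matrix with entries $(t/d)^{2\ell/d}$, which is invertible. Hence $\Sigma_k^{-1}$ exists and is bounded for $k\geq k_d$, say. Take $(w_{j_1},\ldots,w_{j_{L+1}})$ to be its first column, and let the remaining weights be zero. Then~\eqref{Eq:Weights} holds.

(ii) Since the weights sum to one,
\begin{align*}
\hat H_n^w-H_n^*=\sum_{j\in J_k}\frac{w_j}{n}\sum_{i=1}^n\bigl\{\log\bigl(\xi_{(j),i}f(X_i)\bigr)-Y_{j,i}\bigr\}&+\frac1n\sum_{i=1}^nb(X_i)\\
&+\sum_{j\in J_k}\frac{w_j}{n}\sum_{i=1}^n\bigl\{Y_{j,i}-b_j(X_i)\bigr\}.
\end{align*}
As $\sum_j|w_j|\lesssim1$, the three terms are $o(n^{-1/2})$ in $L^2$, by Lemmas~\ref{Lemma:Trunc}, \ref{Lemma:Bias} and~\ref{Lemma:Var} respectively. This proves~\eqref{Eq:Eff}. Finally, $n^{1/2}\|H_n^*-H(f)\|_2=V(f)^{1/2}$, and $V(f)\lesssim1$ by~\eqref{Eq:ExpMoments}. So~\eqref{Eq:Risk} follows from~\eqref{Eq:Eff} and the triangle inequality.
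\end{proof}

\end{document}
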